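\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\I}{\mathrm i}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\LC}{\mathsf U_{lc}}
\newcommand{\DEHN}{\mathsf D}
\newcommand{\ee}{\mathsf e}
\newcommand{\const}{\mathrm{const}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Quantum discrete Toda theory]{Quantum discrete Toda theory: diagonalization of the evolution operator and of the Dehn twist for all simple Lie algebras}
\author{Claude}
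\date{Autonomous unpublished manuscript}
\keywords{discrete Toda equation, quantum higher Teichm\"uller theory, wave operators}

\begin{document}
\begin{abstract}
For every simple Lie algebra, lattice length and real coupling, the light-cone evolution operator of the periodic quantum discrete Toda model is a root of a Dehn twist. We prove that it is unitarily equivalent to the evolution of a free field with zero-mode momentum in a Weyl chamber. The equivalence diagonalizes the Dehn twist and the monodromy traces of an annulus in quantum higher Teichm\"uller theory of any type.
\end{abstract}
\maketitle

\section*{Introduction}

Faddeev and Kashaev \cite{fk} identified the light-cone evolution operator $\LC$ of the $2N$-periodic quantum discrete Liouville model \cite{fkv} with an $N$-th root of the inverse Dehn twist of an annulus. They deduced its spectrum from Kashaev's diagonalization of the twist \cite{kash}. Bytsko and Teschner \cite{bt} later related the model to a free field by separation of variables.

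Toda versions of the model appear in \cite{kr,yam}, and \cite{yam} compares type $A$ with higher Teichm\"uller theory. That theory has been quantized for all simple groups \cite{fg2,gs}. The strongest spectral result known to us is due to Schrader and Shapiro \cite{ss1}, see also \cite{ss2}. For $\mathfrak{gl}_n$ and real coupling $b$, they prove unitarity of the Whittaker transform, which diagonalizes the Dehn twist and the $q$-Toda Hamiltonians. Their proof uses integral formulas special to type $A$. We know of no such theorem for the other types.

Here we treat all simple Lie algebras, all $N\ge1$ and all $b>0$. We construct a unitary operator $\Omega$, an infinite product of quantum dilogarithms, such that
\[
\Omega^{-1}\LC\Omega=e^{-2\pi\I\Delta(\PP)/N}\otimes\mathsf R
\quad\text{on}\quad L^2(C)\otimes\KK .
\]
In this formula $C$ is the Weyl chamber, $\Delta$ is the Toda conformal weight, and $\mathsf R$ is the cyclic shift of the free oscillators of one chirality. The same $\Omega$ takes the quantum traces of the monodromy to characters. The proof uses scattering theory and needs no formula for eigenfunctions. It does not cover the strongly coupled regime $|b|=1$, $b\ne1$.

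Section~\ref{s:model} defines the model, and Section~\ref{s:geom} gives its geometric meaning and its conserved quantities. The main theorem is stated and proved in Section~\ref{s:sim}.

\section{Quantum discrete Toda system}\label{s:model}

\subsection{Algebra of observables}
Let $\mathfrak g$ be a simple Lie algebra whose simple roots $\alpha_1,\dots,\alpha_r$ span a Euclidean space $\h$. Put $d_i=(\alpha_i,\alpha_i)/2$, with $d_i=1$ for short roots. The Weyl vector $\rho$ satisfies $(\rho,\alpha_i)=d_i$. We write $C\subset\h$ for the open positive chamber and $w_0$ for the longest element of the Weyl group $W$. The indices $1,\dots,r$ are called \emph{colours}.

Fix words $\mathbf i=(i_1,\dots,i_n)$ and $\mathbf j=(j_1,\dots,j_m)$, each containing every colour, and extend them periodically. Column $k$ of the lattice $\Z^2$ carries the colour $i_k$ and a symbol $a_k$. Row $l$ carries the colour $j_l$ and a symbol $\bar a_l$. Consider finite real combinations
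\[
\ell=\sum u_ka_k+\sum\bar u_l\bar a_l
\quad\text{with}\quad
\sum u_k\alpha_{i_k}=\sum\bar u_l\alpha_{j_l}=:\wt\ell .
\]
Let $V$ be the space of these, modulo the requirement that the differences
\[
a_k-a_{k+n}=\alpha_{i_k}(\PP),\qquad \bar a_l-\bar a_{l+m}=\alpha_{j_l}(\PP)
\]
depend only on the colour. This defines $\lambda(\PP)\in V$ for $\lambda\in\h$ by linearity, and $\dim V=n+m$. With $\epsilon(s)=\lfloor s\rfloor+\lceil s\rceil$, put $\{a_k,\bar a_l\}=0$ and
\begin{equation}\label{e:br}
\{a_k,a_{k'}\}=\tfrac12(\alpha_{i_k},\alpha_{i_{k'}})\,\epsilon\bigl(\tfrac{k'-k}{n}\bigr),\qquad
\{\bar a_l,\bar a_{l'}\}=\tfrac12(\alpha_{j_l},\alpha_{j_{l'}})\,\epsilon\bigl(\tfrac{l'-l}{m}\bigr).
\end{equation}
Since $\epsilon(s+1)=\epsilon(s)+2$, this gives a skew form on $V$, and $\{\lambda(\PP),\ell\}=(\lambda,\wt\ell)$.

The observables are selfadjoint operators $\ell\in V$ on a Hilbert space $\HH$ satisfying $[\ell,\ell']=\{\ell,\ell'\}/2\pi\I$ in Weyl form. Any such representation is allowed. Let $\mathcal S$ be its space of smooth vectors. Let $\DD\subset\mathcal S$ be the space of entire vectors, that is, the common domain of all $e^\ell$. It is a core for each $e^\ell$.

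Choose a linear section $\lambda\mapsto\lambda(\QQ)$ of $\wt$ with commuting values. Let $V_{\rm osc}$ be the subspace commuting with $\PP$ and $\QQ$. Then $V_0=\ker\wt$ is spanned by $\PP$ and $V_{\rm osc}$. By the Stone--von Neumann theorem,
\[
\HH=L^2(\h)\otimes\KK ,
\]
where $\PP$ is the coordinate on $\h$ and $V_{\rm osc}$ acts on $\KK$. Put $\HH_C=L^2(C)\otimes\KK$.

A \emph{vertex} is a point $v=(k,l)$ with $i_k=j_l$, taken modulo $(n,-m)$. It carries this colour and the free field $x_v=a_k+\bar a_l$. Note that
\begin{equation}\label{e:free}
x_{v+(0,m)}=x_v-(\wt x_v)(\PP)=\Ad(e^{-\I\pi\PP^2})x_v .
\end{equation}

\subsection{The quantum dilogarithm}
For $b>0$ let
\begin{equation}\label{e:phi}
\varphi_b(z)=\exp\Bigl(\frac14\int_{\R+\I0}\frac{e^{-2\I zw}\,dw}{w\sinh(bw)\sinh(w/b)}\Bigr).
\end{equation}
We use the following properties \cite{fkv}. In the strip $|\Im z|<(b+b^{-1})/2$ this function is holomorphic, has no zeros, and tends to $1$ as $\Re z\to-\infty$. For real $x$,
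\[
|\varphi_b(x)|=1,\qquad |\varphi_b(x-\I b/2)|^2=1+e^{2\pi bx}.
\]
The inversion relation is $\varphi_b(z)\varphi_b(-z)=\varphi_b(0)^2e^{\I\pi z^2}$. Define
\[
\Phi_i(x)=\varphi_{b\sqrt{d_i}}\bigl(x/\sqrt{d_i}\bigr)^{-1},\qquad
L_i=\frac{\I}{2\pi}\,\frac{\Phi_i'}{\Phi_i}.
\]
We omit the index when it is the colour of the argument. For $x,\ell\in V$, the unitaries $\Phi_i(x)^{\pm1}$ preserve $\mathcal S$, and on $\mathcal S$
\begin{equation}\label{e:kick}
\Ad(\Phi_i(x))\ell=\ell+\{\ell,x\}L_i(x).
\end{equation}

\begin{lemma}\label{l:phi}
\textup{(a)} $L_i>0$ on $\R$, and $\log L_i$ is Lipschitz.

\textup{(b)} For some $\kappa_i>0$, the function $f_i(x)=\min(1,e^{\kappa_ix})$ satisfies $f_i^2\le\const\cdot L_i$ and $|\Phi_i-1|\le\const\cdot f_i^{3/2}$.

\textup{(c)} The maps $b\mapsto\Phi_i^{\pm1}\in L^\infty(\R)$ are real analytic.

\textup{(d)} $|\Phi_i(x+\I y)|^{\pm1}\le\const\cdot e^{2\pi|xy|}$ for $|y|\le1/2$, and $|\Phi_i(x+\I y)|\le1$ for $-bd_i/2\le y\le0$.
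\end{lemma}
\begin{proof}
By rescaling we may take $d_i=1$. Let $\beta=\min(b,b^{-1})$. The function $\beta w/\sinh(\beta w)$ is the Fourier transform of $(\pi/2\beta)\cosh^{-2}(\pi y/\beta)$ at frequency $2w$. Differentiating \eqref{e:phi} therefore gives
\[
L_i(x)=\frac1{4\beta^2}\int_\R\frac{\log(1+e^{2\pi\beta(x-y)})}{\cosh^2(\pi y/\beta)}\,dy .
\]
This proves (a), and the first bound in (b) with $\kappa_i=\pi\beta$. For $x\le0$, move the contour in \eqref{e:phi} to $\Im w=3\pi\beta/4$. Then $\log\varphi_b(x)$ is holomorphic in $b$ near the given value and is uniformly $O(e^{3\pi\beta x/2})$ there. Together with the inversion relation, this gives the rest of (b), and (c). Part (d) follows from the listed properties and the maximum principle.
\end{proof}

\subsection{Equations of motion}
The Toda model of length $2N$ corresponds to the words
\begin{equation}\label{e:cox}
\mathbf i=(1,2,\dots,r)^N,\qquad \mathbf j=(r,\dots,2,1)^N .
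\end{equation}
Write $x^i_{k,l}=a_{rk+i}+\bar a_{rl+r+1-i}$ and call $k+l$ the time. Fields at equal times commute. At consecutive times the nonzero brackets are
\[
\{x^i_{k,l},x^j_{k,l+1}\}=e_{ij},\qquad \{x^i_{k,l},x^j_{k+1,l}\}=e_{ji},
\]
to be added together if $N=1$. Here $e_{ij}$ equals $(\alpha_i,\alpha_j)$, $d_i$, $0$ for $i<j$, $i=j$, $i>j$ respectively.

The substitution $\bar a_l\mapsto\bar a_{l+r}+\alpha_{j_l}(\PP)/N$ is an automorphism of $V$ of order $N$ fixing $\PP$. By averaging, choose $\QQ$ to be fixed as well. For the Toda model we take representations in which this automorphism is implemented by a unitary $\mathsf R$ on $\KK$ with $\mathsf R^N=1$. A faithful example is the regular representation $\KK=L^2(V_{\rm osc})$, where $\mathsf R$ is a change of variables. Put
\[
\Delta(\PP)=\frac{c-r}{24}+\frac{\PP^2}2,\qquad c=r+12\,|b\rho+b^{-1}\rho^\vee|^2,
\]
where $(\rho^\vee,\alpha_i)=1$. The constant term only fixes a phase, following the convention of \cite{fk}. The free and the interacting evolution operators are
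\begin{equation}\label{e:lc}
\mathsf U_0=e^{-2\pi\I\Delta(\PP)/N}\otimes\mathsf R,\qquad
\LC=\prod_{i=1}^r\prod_{k=1}^N\Phi_i(x^i_{k,-k})\;\mathsf U_0 .
\end{equation}
Thus $\Ad(\mathsf U_0)x^i_{k,l}=x^i_{k,l+1}$. The fields $X^i_{k,l}=\Ad(\LC^{k+l})x^i_{k,-k}$ satisfy
\[
X^i_{k+1,l+1}+X^i_{k,l}-X^i_{k+1,l}-X^i_{k,l+1}
=-\sum_j\bigl(e_{ij}L_j(X^j_{k,l+1})+e_{ji}L_j(X^j_{k+1,l})\bigr).
\]
Indeed, $X=x$ at times $-1$ and $0$, and the left side vanishes for $x$. So the case $k+l=-1$ is \eqref{e:kick}, and conjugation by $\LC$ gives the others. With $\chi=e^{-2\pi bX}$, the limit $b\to0$ is the discrete Toda equation
\[
\frac{\chi^i_{k+1,l+1}\,\chi^i_{k,l}}{(1+\chi^i_{k+1,l})(1+\chi^i_{k,l+1})}
=\prod_{j<i}\Bigl(1+\frac1{\chi^j_{k+1,l}}\Bigr)^{e_{ji}/d_j}
\prod_{j>i}\Bigl(1+\frac1{\chi^j_{k,l+1}}\Bigr)^{e_{ij}/d_j}.
\]
For simply laced $\mathfrak g$ this is the $Y$-system used in \cite{yam}, after a shift of the lattice for each colour. For other $\mathfrak g$ it is the folded version.

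For $\mathfrak{sl}_2$, put $\mathsf f_{2k+1}=-x^1_{k,-k}$ and $\mathsf f_{2k}=-x^1_{k-1,-k}$. The inversion relation turns \eqref{e:lc} into $\prod_k\varphi_b(\mathsf f_{2k-1})\,\mathsf G$ with $\Ad(\mathsf G)\mathsf f_j=(-1)^j\mathsf f_{j-1}$. This is the operator of \cite{fk}.

\section{Interpretation within higher Teichm\"uller theory}\label{s:geom}

\subsection{Geometric realization}
We return to arbitrary words. A \emph{slice} $\gamma$ is a staircase in the dual lattice $(\Z+\frac12)^2$ that goes right and down and is invariant under $(n,-m)$. Take an annulus whose boundary circles are divided into intervals labelled by $\mathbf i$ and $\mathbf j$. Points of the dual lattice, modulo $(n,-m)$, are the arcs joining division points on opposite circles. Slices are the triangulations by such arcs. Translation by $(0,m)$ is a full turn of one circle, which we orient to be the inverse Dehn twist.

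Number the steps of $\gamma$ by $s\in\Z$. If step $s$ crosses column $k$, put $(\sigma_s,c_s,z_s)=(1,i_k,a_k)$. If it crosses row $l$, put $(\sigma_s,c_s,z_s)=(-1,j_l,-\bar a_l)$. Let $s^+$ be the next step of colour $c_s$, and set
\[
y_s=z_{s^+}-z_s,\qquad s\in\Z/(n+m)\Z .
\]
These elements span $V$, so they form a basis.

We recall two definitions from \cite{fg1,fg2,gs}, in our sign conventions. The \emph{elementary seed} of colour $i$ and sign $\sigma$ has two variables $y_-,y_+$ of colour $i$ and one variable $y^j$ of each other colour. Its nonzero brackets are
\[
\{y_-,y_+\}=\sigma d_i,\qquad \{y_\mp,y^j\}=\pm\tfrac12\sigma(\alpha_i,\alpha_j).
\]
Amalgamation glues neighbouring seeds and adds their brackets. The \emph{quantum mutation} at a variable $y$ of colour $i$ is $\Ad\Phi_i(y)$ composed with
\begin{equation}\label{e:mut}
y\mapsto-y,\qquad y'\mapsto y'+\max(0,-\{y',y\}/d_i)\,y .
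\end{equation}

\begin{proposition}\label{p:geom}
The $y_s$ form the cyclic amalgamation of the elementary seeds $(c_s,\sigma_s)$. Moving $\gamma$ upward across a vertex $v$ changes them by \eqref{e:mut} with $y=x_v$. Moving it across any other lattice point only renumbers them.
\end{proposition}
\begin{proof}
Formula \eqref{e:br} reads
$\{z_s,z_{s'}\}=\frac14(\sigma_s+\sigma_{s'})(\alpha_{c_s},\alpha_{c_{s'}})\epsilon(\frac{s'-s}{n+m})$.
Let $\partial_s=\delta_{s^+}-\delta_s$, and let $\iota_s$ be the indicator of $[s,s^+]$ with value $\frac12$ at the ends. Periodize both functions. Taking differences gives
\[
\{y_s,y_{s'}\}=\tfrac12(\alpha_{c_s},\alpha_{c_{s'}})\sum_{u=1}^{n+m}\sigma_u
\bigl(\partial_s(u)\iota_{s'}(u)-\partial_{s'}(u)\iota_s(u)\bigr).
\]
The $u$-th term is the elementary seed $(c_u,\sigma_u)$.

Crossing $(k,l)$ replaces the steps ``row $l$, column $k$'' by ``column $k$, row $l$''. If their colours differ, the set of the $y_s$ is unchanged. If both have colour $i$, the variable between them changes from $x_v$ to $-x_v$. Each of its two neighbours of colour $i$ has bracket $-d_i$ with $x_v$ and gains $x_v$; both effects double if the neighbours coincide. The remaining variables have nonnegative brackets with $x_v$ and do not change.
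\end{proof}

For $\gamma'$ above $\gamma$, let $\Theta(\gamma,\gamma')$ be the product of the $\Phi(x_v)$ over the vertices between them, written from left to right as they are crossed. Two vertices that can be crossed from the same slice differ by $(k,-l)$ with $0<k<n$ and $0<l<m$. They commute by \eqref{e:br}, so the product is well defined.

A cluster transformation determines its operator up to a factor commuting with the observables. By Proposition~\ref{p:geom} and \eqref{e:free}, the Dehn twist operator is given by
\begin{equation}\label{e:dehn}
\DEHN^{-1}=\Theta\,e^{-2\pi\I\Delta(\PP)},\qquad\Theta=\Theta(\gamma,\gamma+(0,m)).
\end{equation}
For the words \eqref{e:cox}, take $\gamma$ between times $-1$ and $0$. Then $\LC=\Theta(\gamma,\gamma+(0,r))\mathsf U_0$ represents $1/N$ of a turn, and
\begin{equation}\label{e:root}
\LC^N=\DEHN^{-1}.
\end{equation}

The higher Teichm\"uller space of an annulus with $K$ and $K'$ marked points on its boundary circles is the case where $\mathbf i$ and $\mathbf j$ consist of $K$ and $K'$ reduced words of $w_0$ \cite{gs}. A flip there moves one such word past another. Number the roots so that the two classes of the bipartite Dynkin diagram come one after the other. Any $h$ consecutive classes in \eqref{e:cox}, where $h$ is the Coxeter number, form a reduced word of $w_0$ \cite[Ch.~V, \S6, Ex.~2]{bou}. Hence, for $2N=Kh$, formula \eqref{e:root} refers to the annulus with $K$ marked points on each circle. The case $h=2$ is the identification made in \cite{fk}.

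\subsection{Traces of the monodromy}
Put $q=e^{\I\pi b^2}$ and $\ee^\ell=e^{2\pi b\ell}$. A \emph{Laurent polynomial} will mean a finite sum of the $\ee^\ell$ with coefficients in $\Z[q+q^{-1}]$. It is a symmetric operator on $\DD$. Let $\qbin\kappa t_i$ be the symmetric binomial coefficient in $q^{d_i}$. For $x\in V$ with an assigned colour $i$, write $H\xleftarrow{x}H'$ if $(H,H')$ is a $\Z[q+q^{-1}]$-combination of pairs
\begin{align*}
\Bigl(\sum_t\qbin\kappa t_i\ee^{\ell+tx},\ \ee^\ell\Bigr)&\quad\text{with }\{\ell,x\}=\kappa d_i,\\
\Bigl(\ee^\ell,\ \sum_t\qbin\kappa t_i\ee^{\ell+tx}\Bigr)&\quad\text{with }\{\ell,x\}=-\kappa d_i,
\end{align*}
where $\kappa\in\Z_{\ge0}$. Formally this says $H=\Ad(\Phi_i(x))H'$. For general $b$, the imaginary shifts in this identity cross poles of $\Phi_i^{\pm1}$. We avoid them by continuing from small $b$. Let $\DD_R$ be the space of $\psi$ for which $\ell\mapsto e^{\I\ell}\psi$ extends holomorphically to $|\Im\ell|<R$, for a fixed norm on $V$.

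\begin{lemma}\label{l:transfer}
Any fixed product of factors $\Phi_i(x)^{\pm1}$ maps $\DD$ into some $\DD_R$, with $R>0$ independent of $b$. Suppose that $H_0\xleftarrow{x_1}\cdots\xleftarrow{x_t}H_t$, and let $S=\Phi(x_1)\cdots\Phi(x_t)$. For each $R>0$, one has $H_0S=SH_t$ on $\DD_R$ when $b$ is small enough. For all $b>0$,
\[
\langle H_0\psi,S\phi\rangle=\langle\psi,SH_t\phi\rangle,\qquad\psi,\phi\in\DD .
\]
\end{lemma}
\begin{proof}
We have $e^{\I\ell}\Phi(x)=\Phi(x+\{\ell,x\}/2\pi)e^{\I\ell}$. By Lemma~\ref{l:phi}(d), $\Phi(x)^{\pm1}$ therefore maps $\DD_R$ into $\DD_{R'}$, where $R'>0$ depends only on $R$ and $x$. The exponents $2\pi b\ell$ tend to zero with $b$. So for small $b$ all products below are defined, and the shifts stay inside the strip of Lemma~\ref{l:phi}(d). If $\{\ell,x\}=\kappa d_i$, the functional equation $\varphi_b(z-\I b)=(1+q^{-1}e^{2\pi bz})\varphi_b(z)$ gives
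\[
\Phi_i(x)\,\ee^\ell\,\Phi_i(x)^{-1}=\prod_{j=1}^\kappa\bigl(1+q^{(1-2j)d_i}\ee^x\bigr)\ee^\ell=\sum_t\qbin\kappa t_i\ee^{\ell+tx}.
\]
Pairs of the second kind are treated in the same way. Finally, both sides of the last identity of the lemma are real analytic in $b$ by Lemma~\ref{l:phi}(c), and they agree for small $b$.
\end{proof}

Let $\mathcal V_\lambda$ be the simple $U_q(\mathfrak g)$-module of dominant highest weight $\lambda$, for generic $q$. In its canonical basis, the divided powers $E_i^{(\nu)},F_i^{(\nu)}$ have entries in $\Z[q+q^{-1}]$ \cite{lus}. We set them to zero for $\nu<0$. Recall that $E_i$ and $F_j$ commute for $i\ne j$.

\begin{lemma}\label{l:swap}
Let $\mu'=\mu+\delta\alpha_i$ and $\{\ell,x\}=\frac12(\mu+\mu',\alpha_i)$. For every matrix element from weight $\mu$ to weight $\mu'$,
\[
\sum_\nu E_i^{(\nu+\delta)}F_i^{(\nu)}\ee^{\ell+\nu x}\ \xleftarrow{x}\ \sum_\nu F_i^{(\nu)}E_i^{(\nu+\delta)}\ee^{\ell+\nu x}.
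\]
\end{lemma}
\begin{proof}
Put $\kappa=\{\ell,x\}/d_i=(\mu,\alpha_i)/d_i+\delta$. On vectors of weight $\mu$ one has \cite[23.1.3]{lus}
\begin{align*}
E_i^{(\nu+\delta)}F_i^{(\nu)}&=\sum_t\qbin\kappa t_iF_i^{(\nu-t)}E_i^{(\nu+\delta-t)},\\
F_i^{(\nu)}E_i^{(\nu+\delta)}&=\sum_t\qbin{-\kappa}t_iE_i^{(\nu+\delta-t)}F_i^{(\nu-t)}.
\end{align*}
Substitute the first identity if $\kappa\ge0$ and the second if $\kappa<0$.
\end{proof}

For a slice $\gamma$, let $Z_s=E_{c_s}$ if $\sigma_s=1$ and $Z_s=F_{c_s}$ if $\sigma_s=-1$. Define
\begin{equation}\label{e:H}
H_{\lambda}=\sum_{\mu,\nu}\tr\Bigl(Z_{n+m}^{(\nu_{n+m})}\cdots Z_1^{(\nu_1)}\Bigm|\mathcal V_\lambda[\mu]\Bigr)\,
\ee^{\mu(\PP)+\sum_s\nu_s\sigma_sz_s}.
\end{equation}
The sum is over the weights $\mu$ and over $\nu_s\ge0$ with $\sum_s\nu_s\sigma_s\alpha_{c_s}=0$. This is the trace of a product of quantum one-parameter subgroups, of the kind studied in \cite{mv,fg1}. The terms with $\nu=0$ add up to the character
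\[
\ch_\lambda(\PP)=\sum_\mu\dim\mathcal V_\lambda[\mu]\,e^{2\pi b\mu(\PP)}.
\]
In every other term, the weight of the exponent is a nonzero sum of simple roots.

\begin{proposition}\label{p:cons}
$\langle H_\lambda\psi,\DEHN^{-\tau}\phi\rangle=\langle\psi,\DEHN^{-\tau}H_\lambda\phi\rangle$ for all $\psi,\phi\in\DD$ and all integers $\tau\ge0$.
\end{proposition}
\begin{proof}
Since the trace is cyclic and $z_{s+n+m}=z_s-\alpha_{c_s}(\PP)$, expression \eqref{e:H} does not depend on which step is called the first. Let $\gamma'$ arise from $\gamma$ by crossing $v=(k,l)$, and let steps $1$ and $2$ cross row $l$ and column $k$. If their colours differ, $H_\lambda$ is unchanged.

Otherwise let $i$ be their colour, and put $\mu'=\mu+(\nu_2-\nu_1)\alpha_i$. By \eqref{e:br}, the bracket of the exponent in \eqref{e:H} with $x_v$ is
\[
(\mu,\alpha_i)-\tfrac12\sum_{s\ge3}\nu_s\sigma_s(\alpha_{c_s},\alpha_i)=\tfrac12(\mu+\mu',\alpha_i).
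\]
So $H_\lambda(\gamma)\xleftarrow{x_v}H_\lambda(\gamma')$ by Lemma~\ref{l:swap}. Also $H_\lambda(\gamma+(0,m))=\Ad(e^{-\I\pi\PP^2})H_\lambda(\gamma)$, and $e^{-\I\pi\PP^2}$ preserves $\DD$. Now apply Lemma~\ref{l:transfer}.
\end{proof}

\section{A similarity transformation to the free field}\label{s:sim}

Write $\Theta=\Phi(x_1)\cdots\Phi(x_M)$, and put $x_{t+M}=\Ad(e^{-\I\pi\PP^2})x_t$. The sequence $x_t$ lists the fields at all vertices above $\gamma$. Let
\[
S_t=\Phi(x_1)\Phi(x_2)\cdots\Phi(x_t).
\]

\begin{theorem}
Let $\mathfrak g$, the words $\mathbf i,\mathbf j$, the slice, the representation and $b>0$ be arbitrary. Then $S_t$ converges strongly on $\HH_C$ to a unitary operator $\Omega$ from $\HH_C$ onto $\HH$, and
\begin{equation}\label{e:main}
\Omega^{-1}\DEHN\,\Omega=e^{2\pi\I\Delta(\PP)},\qquad
\Omega^{-1}H_\lambda\psi=\ch_\lambda(\PP)\,\Omega^{-1}\psi\quad(\psi\in\DD).
\end{equation}
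For the Toda model, moreover,
\begin{equation}\label{e:main2}
\Omega^{-1}\LC\Omega=e^{-2\pi\I\Delta(\PP)/N}\otimes\mathsf R .
\end{equation}
\end{theorem}

The difficult part is surjectivity. We reduce it to a bound on the total impulse given to the zero mode. We prove that bound for long words, and then pass to all words by means of $H_\rho$.

In the proof we drop the constant phase from $\DEHN$, so that $\DEHN^{-\tau}=S_{M\tau}e^{-\I\pi\tau\PP^2}$. We write $\QQ_i=\alpha_i(\QQ)$. For a Borel set $B\subset\h$ with indicator $1_B$, we have the strong limit
\begin{equation}\label{e:cone}
\Ad(e^{-\I\pi\tau\PP^2})\,1_{-\tau B}(\QQ)=\Ad(e^{\I\pi\QQ^2/\tau})\,1_B(\PP)\longrightarrow1_B(\PP),\qquad\tau\to\infty .
\end{equation}

\subsection{Existence of the wave operator}
For $\varepsilon>0$, let $\Gamma$ be the average of $e^{\I\eta}$ over a centred Gaussian measure of variance $\varepsilon$ on $V_{\rm osc}$. Put
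\[
G_1=e^{-\varepsilon\PP^2},\qquad G_2=e^{\I\pi\PP^2}G_1,\qquad T_k=G_k\Gamma .
\]
These contractions commute with $\PP$, and $T_1\to1$ strongly as $\varepsilon\to0$.

\begin{lemma}\label{l:T}
If $\wt\ell=\wt\ell'$, and $w>0$ is a function with Lipschitz logarithm, then $w(\ell)T_kw(\ell')^{-1}$ is bounded.
\end{lemma}
\begin{proof}
Write $T_k=\int_{V_0}g(\eta)e^{\I\eta}d\eta$ with $g$ a decaying complex Gaussian. As $\ell-\ell'\in V_0$, a shift of $\eta$ shows that $e^{\I u\ell}T_ke^{-\I u\ell'}$ is an integral of the same form. Its density is $g(\eta-u(\ell-\ell'))$ times the exponential of a polynomial in $u,\eta$ that is affine in $\eta$. This is an entire function of $u$ with values in $L^1(V_0)$. Hence $e^{u\ell}T_ke^{-u\ell'}$ is bounded for all real $u$. It follows that $\|1_{[j,j+1)}(\ell)T_k1_{[j',j'+1)}(\ell')\|$ decays faster than any exponential of $|j-j'|$. Schur's test completes the proof.
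\end{proof}

\begin{proposition}\label{p:exist}
The strong limit $\Omega=\lim S_t$ exists on $\HH_C$ and is an isometry. For $\psi\in\DD$ one has $\Omega^*H_\lambda\psi=\ch_\lambda(\PP)\Omega^*\psi$.
\end{proposition}
\begin{proof}
We use Cook's method \cite{rs}. Let $\phi\in C_c^\infty(C)\otimes\KK$. By non-stationary phase, $e^{\I\pi\tau\PP^2}\phi$ is supported, up to $O(\tau^{-2})$ in norm, where $-\QQ/\tau$ lies in a fixed compact subset of $C$. If $t\le M$ and $x_t$ has colour $i$, Lemmas~\ref{l:phi}(b) and~\ref{l:T} give
\[
\|(\Phi(x_{t+M\tau})-1)T_1\phi\|\le\const\,\|f_i(\QQ_i)e^{\I\pi\tau\PP^2}\phi\|=O(\tau^{-2}).
\]
So $S_t$ converges on the vectors $T_1\phi$, which are dense in $\HH_C$.

Now take a closed ball $B\subset C$ and any $\phi\in\HH$. Put $\phi_\tau=T_11_{-\tau B}(\QQ)e^{\I\pi\tau\PP^2}\phi$. By Lemma~\ref{l:T}, $e^\ell T_1e^{-(\wt\ell)(\QQ)}$ is bounded for every $\ell$. Hence $\phi_\tau\in\DD$, and $(H_\lambda-\ch_\lambda(\PP))\phi_\tau\to0$. Insert $\phi_\tau$ in Proposition~\ref{p:cons} and use \eqref{e:cone}. Since $\ch_\lambda(\PP)T_1$ is bounded, the limit is
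\[
\langle H_\lambda\psi,\Omega\,T_11_B(\PP)\phi\rangle=\langle\psi,\Omega\ch_\lambda(\PP)T_11_B(\PP)\phi\rangle .
\]
Let $\varepsilon\to0$. As $B$ and $\phi$ are arbitrary, the second claim follows.
\end{proof}

The identity $\DEHN^{-1}S_{t}=S_{t+M}e^{-\I\pi\PP^2}$ gives $\DEHN\Omega=\Omega e^{\I\pi\PP^2}$. In the Toda model $\Omega=\lim\LC^t\mathsf U_0^{-t}$, so $\LC\Omega=\Omega\mathsf U_0$. It remains to prove that $\Omega$ is onto. The convergence above is absolute, so $\Omega_\gamma=\Theta(\gamma,\gamma')\Omega_{\gamma'}$. Surjectivity therefore does not depend on the slice.

\subsection{A criterion for completeness}
For $\psi\in\mathcal S$, put $\psi_t=S_t^{-1}\psi$ and define the \emph{total impulse}
\[
I(\psi)=\sum_{t\ge1}\langle\psi_t,L(x_t)\psi_t\rangle .
\]
All terms are nonnegative, and by \eqref{e:kick}
\begin{equation}\label{e:impulse}
\langle\psi_t,\ell\psi_t\rangle-\langle\psi,\ell\psi\rangle=\sum_{s\le t}\{\ell,x_s\}\langle\psi_s,L(x_s)\psi_s\rangle .
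\end{equation}
The next proof follows the Kato--Lavine approach to repulsive forces \cite{rs}. Momenta near the walls of $C$ are handled by antisymmetrizing over $W$; compare the free dynamics in \cite{vd}.

\begin{proposition}\label{p:crit}
If $I(\psi)<\infty$, then $\psi$ lies in the range of $\Omega$.
\end{proposition}
\begin{proof}
Put $\xi_\tau=\DEHN^\tau\psi=e^{\I\pi\tau\PP^2}\psi_{M\tau}$.

\emph{Step 1: control of $V_0$.} Let $\eta\in V_0$ with $|\eta|\le1$. The number $u=\{\eta,x_t\}$ is periodic in $t$, and
\[
\Ad(\Phi(x_t))e^{2\pi\I\eta}-e^{2\pi\I\eta}=\Bigl(\frac{\Phi(x_t)}{\Phi(x_t+u)}-1\Bigr)e^{2\pi\I\eta}.
\]
By Lemma~\ref{l:phi}(a), the factor in parentheses is at most $\const\,|\eta|\,L(x_t)^{1/2}L(x_t+u)^{1/2}$ in modulus. Also $L(x_t+u)^{1/2}e^{2\pi\I\eta}=e^{2\pi\I\eta}L(x_t)^{1/2}$. Taking expectations in $\psi_{t-1}$ and summing, we get
\[
\|(e^{2\pi\I\eta}-1)\psi_t\|^2\le\|(e^{2\pi\I\eta}-1)\psi\|^2+\const\,|\eta|\,I(\psi).
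\]
Both $G_1$ and $T_1$ are averages of such operators $e^{2\pi\I\eta}$ over measures concentrating at $0$. Therefore
\begin{equation}\label{e:tight}
\delta(\varepsilon):=\sup_\tau\bigl(\|(G_1-1)\xi_\tau\|+\|(T_1-1)\xi_\tau\|\bigr)\to0\quad\text{as }\varepsilon\to0 .
\end{equation}

\emph{Step 2: sources on the walls.} Fix $\varepsilon$. For $0\le t\le M$ let $\xi_{\tau,t}=e^{\I\pi\tau\PP^2}\psi_{M\tau+t}$, so that $\xi_{\tau,t-1}=\Phi(x_t)\xi_{\tau,t}$. By Lemma~\ref{l:phi}(b), the sequence $f(x_t)\xi_{\tau,t}$ is square summable in $\tau$, and
\begin{equation}\label{e:incr}
\xi_{\tau,t}-\xi_{\tau,t-1}=f(x_t)^{1/2}g_{\tau,t}
\end{equation}
with $g_{\tau,t}$ square summable. Hence $f(x_t)\xi_\tau$ is square summable. Every colour occurs among $x_1,\dots,x_M$, so by Lemma~\ref{l:T}
\begin{equation}\label{e:l2}
\sum_\tau\|f_i(\QQ_i)T_k\xi_\tau\|^2<\infty\qquad\text{for all } i,k .
\end{equation}

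Let $J_i=1_{(-\infty,0)}(\QQ_i)$, $J=J_1\cdots J_r=1_{-C}(\QQ)$ and $\mathsf Z=G_1JT_1$. By \eqref{e:l2}, $(1-J)T_1\xi_\tau\to0$. Together with \eqref{e:tight}, this gives
\begin{equation}\label{e:approx}
(1-J)\xi_\tau\to0,\qquad\limsup_\tau\|(\mathsf Z-1)\xi_\tau\|\le\delta(\varepsilon).
\end{equation}
We claim that
\begin{equation}\label{e:source}
\mathsf Z\xi_{\tau+1}-e^{\I\pi\PP^2}\mathsf Z\xi_\tau=\sum_i(1+\QQ_i^2)^{-1}r_{\tau,i},\qquad\sum_{\tau,i}\|r_{\tau,i}\|^2<\infty .
\end{equation}
Since $G_1T_2=G_2T_1$, the left side equals
\[
G_1JT_2(\xi_{\tau,M}-\xi_\tau)+[G_1,J]T_2\xi_\tau-[G_2,J]T_1\xi_\tau .
\]
For the first term use \eqref{e:incr}. If $x_t$ has colour $i$, then $(1+\QQ_i^2)G_1JT_2f(x_t)^{1/2}$ is the product of the three bounded operators
\[
(1+\QQ_i^2)G_1(1+\QQ_i^2)^{-1},\qquad(1+\QQ_i^2)Jf_i(\QQ_i)^{1/2},\qquad f_i(\QQ_i)^{-1/2}T_2f(x_t)^{1/2}.
\]
For the other two terms, expand $[G_k,J]$ by the Leibniz rule. In the $\QQ$-representation, $G_k$ is convolution with a decaying Gaussian. The kernel of $[G_k,J_i]$ vanishes unless the two values of $\QQ_i$ have opposite signs. Thus $(1+\QQ_i^2)[G_k,J_i]f_i(\QQ_i)^{-1}$ is bounded, and \eqref{e:l2} proves the claim.

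\emph{Step 3: antisymmetrization.} Let $\phi$ be supported in $|\PP|\le R$ and odd under the reflection $s_i$ of $\h$. Then
\begin{equation}\label{e:smooth}
\sum_\tau\|(1+\QQ_i^2)^{-1}e^{\I\pi\tau\PP^2}\phi\|^2\le\const(R)\,\|\phi\|^2 .
\end{equation}
Indeed, the components of $\PP$ orthogonal to $\alpha_i$ commute with $\QQ_i$ and drop out. We may thus regard $\phi$ as an odd vector-valued function of one variable $p$. Bessel's inequality in the variable $p^2/2$ gives
\[
\sum_\tau\Bigl\|\int_0^Re^{\I\pi\tau p^2}\sin(2\pi py)\phi(p)\,dp\Bigr\|^2
\le\Bigl\lceil\frac{R^2}2\Bigr\rceil\int_0^R\frac{\sin^2(2\pi py)}p\|\phi(p)\|^2dp .
\]
Now $\sin^2(2\pi py)/p\le2\pi|y|$, and $|y|(1+y^2)^{-2}$ is integrable. This proves \eqref{e:smooth}.

Let $\mathsf A=\sum_{w\in W}\det(w)\,w$ act on $L^2(\h)$. Multiply \eqref{e:source} by $1_{|\PP|\le R}\,\mathsf Ae^{-\I\pi(\tau+1)\PP^2}$, sum over $\tau_1\le\tau<\tau_2$, and pair with a unit vector. By \eqref{e:smooth} and the Cauchy--Schwarz inequality, the result is at most $\const(R)(\sum_{\tau\ge\tau_1,\,i}\|r_{\tau,i}\|^2)^{1/2}$. So $1_{|\PP|\le R}\,\mathsf Ae^{-\I\pi\tau\PP^2}\mathsf Z\xi_\tau$ is a Cauchy sequence. The cutoff can be removed because $\|1_{|\PP|>R}\mathsf Z\|\le e^{-\varepsilon R^2}$. Letting $\varepsilon\to0$ in \eqref{e:approx}, we see that $\mathsf A\psi_{M\tau}$ converges to some $\tilde\phi$.

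\emph{Step 4: return to the chamber.} Put $J^\tau=\Ad(e^{-\I\pi\tau\PP^2})J$. Distinct chambers are disjoint, so $J^\tau\mathsf AJ^\tau=J^\tau$. By \eqref{e:approx} and \eqref{e:cone},
\[
\psi_{M\tau}=J^\tau\mathsf A\psi_{M\tau}+o(1)\longrightarrow1_C(\PP)\tilde\phi .
\]
Hence $\psi=\Omega\,1_C(\PP)\tilde\phi$.
\end{proof}

\subsection{Long words}
Let $\mathbf w$ be a reduced word of $w_0$, and let $p$ now denote its length. Adjoin to $V$ commuting elements $\mathsf p_k$, $k\in\Z/n\Z$. Their brackets are $\{\mathsf p_k,\bar a_l\}=0$, and $\{\mathsf p_k,a_{k'}\}=1$ if $k'\equiv k \pmod n$ and $0$ otherwise. They commute with $\PP$. In this subsection $\mathcal S$ and $\DD$ refer to a representation of the enlarged space.

\begin{proposition}\label{p:long}
If $\mathbf i$ begins with $\mathbf{ww}$, then $I(\psi)<\infty$ for all $\psi\in\mathcal S$.
\end{proposition}

The proof constructs a conserved operator that dominates part of the momentum. The mutation sequence in it is modelled on those of \cite{gls,sw}.

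\begin{proof}
Choose $\gamma$ along the left and lower sides of the rectangle $[1,n]\times[1,m]$. Then $\Theta$ is the product over the vertices of this rectangle, taken row by row.

Let $v_0$ be the lowest canonical basis vector of $\mathcal V_\rho$, of weight $\mu_0=-\rho$. For $1\le k\le p$, define extremal weights and vectors by
\[
\mu_k=s_{i_k}\mu_{k-1}=\mu_{k-1}+\nu^0_k\alpha_{i_k},\qquad v_k=E_{i_k}^{(\nu^0_k)}v_{k-1}.
\]
Then $\nu_k^0>0$, $F_{i_k}v_{k-1}=0$ and $\mu_p=\rho$. Put $\nu_k^0=0$ for $k>p$, and let $v^*$ take the coefficient of $v_p$.

The formal bracket of $\sum_j\nu^0_ja_j$ with $a_k$ is $\frac12(\mu_{k-1}+\mu_k,\alpha_{i_k})=0$ for $1\le k\le p$. It is $(\rho,\alpha_{i_k})=d_{i_k}$ for $p<k\le n$. So in brackets with $a_1,\dots,a_n$ and the $\bar a_l$, this sum is interchangeable with
\[
\zeta=\sum_{k=p+1}^nd_{i_k}\mathsf p_k .
\]
For $0\le k\le p$, put
\[
Y_k=\sum_{\nu_{k+1},\dots,\nu_n}v^*\bigl(E_{i_n}^{(\nu_n)}\cdots E_{i_{k+1}}^{(\nu_{k+1})}v_k\bigr)\,\ee^{\zeta+\sum_{j>k}(\nu_j-\nu_j^0)a_j}.
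\]
In particular $Y_p=\ee^\zeta$. We apply Lemma~\ref{l:swap} in two ways. In each, $\mu$ and $\mu'$ are the weights before and after the two factors being exchanged.

First, let $i=i_k$. In $Y_{k-1}$ substitute $E_i^{(\nu_k^0-\nu)}v_{k-1}=F_i^{(\nu)}v_k$, and move $F_i^{(\nu)}$ to the left. When it meets a column $k'>k$ of colour $i$, take $x=a_{k'}-a_k$. Here $\mu=\mu_k+\sum_{k<j<k'}\nu_j\alpha_{i_j}$ and $(\mu_k,\alpha_i)=\nu_k^0d_i$. The bracket of the exponent with $x$ is
\[
(\nu_k^0-\nu+\nu_{k'})d_i+\sum_{k<j<k'}\nu_j(\alpha_{i_j},\alpha_i)=\tfrac12(\mu+\mu',\alpha_i),
\]
so the lemma applies. At the left end, $v^*$ kills the terms with $\nu>0$, and $Y_k$ remains. Thus $Y_0$ and $\ee^\zeta$ are joined by a chain as in Lemma~\ref{l:transfer}, with product
\[
\mathsf B=\prod_{k=1}^p\ \prod_{k<k'\le n,\ i_{k'}=i_k}\Phi_{i_k}(a_{k'}-a_k),
\]
the indices increasing from left to right.

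Second, fix a row $l$ of colour $i$. Inserting $F_i^{(\nu)}$ next to $v_0$, adding $\nu\bar a_l$ to the exponent and summing over $\nu$ does not change $Y_0$. Again move $F_i^{(\nu)}$ to the left. At a column $k$ of colour $i$, the bracket of the exponent with $x=a_k+\bar a_l$ is
\[
\tfrac12(\mu+\rho,\alpha_i)-\tfrac12(\rho-\mu',\alpha_i)=\tfrac12(\mu+\mu',\alpha_i).
\]
At the left end we recover $Y_0$. Doing this for all rows joins $Y_0$ to itself by a chain with product $\Theta$.

By Lemma~\ref{l:transfer}, for small $b$ the unitary $\mathsf B^{-1}\Theta\mathsf B$ commutes with $\ee^\zeta$ on the core $\DD$. It therefore commutes with $e^{\I u\zeta}$ for all real $u$. By Lemma~\ref{l:phi}(c), this identity between bounded operators extends to all $b>0$. Both $\mathsf B$ and $\zeta$ commute with $\PP$. So $\mathsf W=\mathsf B\zeta\mathsf B^{-1}$ commutes with $\DEHN$.

For every factor of $\mathsf B$ we have $\{\zeta,a_{k'}-a_k\}\ge0$. By \eqref{e:kick}, $\mathsf W\ge\zeta$ on $\mathcal S$, and hence
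\[
\langle\psi_{M\tau},\zeta\psi_{M\tau}\rangle=\langle\DEHN^\tau\psi,\zeta\DEHN^\tau\psi\rangle\le\langle\psi,\mathsf W\psi\rangle .
\]
By \eqref{e:impulse}, the part of $I(\psi)$ coming from columns $p+1,\dots,n$ modulo $n$ is finite. Now repeat the argument with the rectangle $[p+1,p+n]\times[1,m]$, whose word also begins with $\mathbf w$. This covers columns $1,\dots,p$ modulo $n$. The change of slice acts by a unitary preserving $\mathcal S$, and it adds or removes only finitely many terms of $I$.
\end{proof}

\subsection{End of the proof}
In the setting of Proposition~\ref{p:long}, $\Omega$ is unitary by Proposition~\ref{p:crit}. We claim that in this setting
\begin{equation}\label{e:energy}
\|e^{\pi b\rho(\PP)}\psi_t\|^2\le\langle\psi,H_\rho\psi\rangle,\qquad\psi\in\DD,\quad t\ge0 .
\end{equation}
If $x_t$ has colour $i$, then $\{\rho(\PP),x_t\}=d_i$. Lemma~\ref{l:phi}(d) therefore gives $\|e^{\pi b\rho(\PP)}\Phi(x_t)\phi\|\le\|e^{\pi b\rho(\PP)}\phi\|$ whenever the right side is finite. So with $A=1+e^{2\pi b\rho(\PP)}$, the operators $S_tAS_t^{-1}$ increase in the sense of forms. Their inverses decrease. They converge weakly to $\Omega A^{-1}\Omega^{-1}$, because $S_t^{-1}\to\Omega^{-1}$ strongly. Hence $S_tAS_t^{-1}\le\Omega A\Omega^{-1}$. Since $e^{2\pi b\rho(\PP)}\le\ch_\rho(\PP)$, Proposition~\ref{p:exist} gives \eqref{e:energy}.

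Now let the words and the representation be arbitrary, and use the rectangular slice. Let $V'$ be the enlarged space for the pair $(\mathbf{wwi},\mathbf j)$. The brackets \eqref{e:br} depend only on the cyclic order of the columns, so $V\subset V'$. Extend a basis of $V$ to a basis $(e_j)$ of $V'$, and let $\mathrm{pr}$ be the coordinate projection onto $V$. Put $\omega_{jk}=\{e_j,e_k\}-\{\mathrm{pr}\,e_j,\mathrm{pr}\,e_k\}$. The formula
\[
e_j\mapsto\mathrm{pr}\,e_j+u_j+\frac1{2\pi\I}\sum_{k<j}\omega_{jk}\frac\partial{\partial u_k}
\]
represents $V'$ on $\HH\otimes L^2(\R^{\dim V'},du)$. In this representation the basis vectors of $V$ act as $e_j+u_j$.

Replace $a_k$ by $a_k-R$ in the $2p$ added columns and their periodic copies. This is again a representation of $V'$. Apply \eqref{e:energy} to $\psi\otimes g$, where $\psi\in\DD$ and $g$ is a normalized centred Gaussian, at a time equal to $\tau$ full periods. On the left side, truncate $e^{\pi b\rho(\PP)}$ at a fixed height.

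Let $R\to\infty$. The dilogarithms of the added columns tend strongly to $1$. Each term of \eqref{e:H} involving those columns carries a positive power of $e^{-2\pi bR}$, and the other terms form the trace for $(\mathbf i,\mathbf j)$. Next let the width of $g$ tend to zero. The left side is an average of a bounded continuous function of $u$, and the right side is an average of a finite sum of exponentials in $u$. So both tend to their values at $u=0$. Finally, remove the truncation by monotone convergence. We obtain \eqref{e:energy}, with $t=M\tau$, for the original words and representation.

Thus $\langle\psi_{M\tau},\rho(\PP)\psi_{M\tau}\rangle$ is bounded above. Formula \eqref{e:impulse} with $\ell=\rho(\PP)$ shows that $I(\psi)<\infty$ for all $\psi\in\DD$. By Proposition~\ref{p:crit}, the isometry $\Omega$ has dense range, so it is onto. The theorem is proved.\qed

\section*{Conclusion}

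Formulas \eqref{e:root}, \eqref{e:main} and \eqref{e:main2} extend the result of \cite{fk} to all simple Lie algebras and give a full spectral decomposition. The conserved traces extend to commuting selfadjoint operators $\ch_\lambda(\PP_\infty)$, where $\PP_\infty=\Omega\PP\Omega^{-1}$ has Lebesgue spectrum $\overline C$ of constant multiplicity $\dim\KK$. In these terms $\LC^N=e^{-2\pi\I\Delta(\PP_\infty)}$. If $\KK_k$ is the eigenspace of $\mathsf R$ with eigenvalue $e^{-2\pi\I k/N}$, then
\[
\LC\simeq\bigoplus_{k\in\Z/N\Z}\int_C^\oplus e^{-2\pi\I(\Delta(P)+k)/N}\,1_{\KK_k}\,dP .
\]
There are no bound states and no singular continuous spectrum. With our choice of phase, the exponents are, modulo $N$, the weights of the $W$-algebra primaries and their descendants expected in continuous Toda theory of central charge $c$.

For $N=1$ there are no oscillators, and the $H_\lambda$ are the Hamiltonians of the open $q$-Toda chain in cluster form. The theorem then diagonalizes them by a unitary map $L^2(C)\to L^2(\h)$ for every root system. For words made of reduced words of $w_0$, it diagonalizes the Dehn twist of an annulus in quantum higher Teichm\"uller theory of every type.

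Two questions remain open here. We have no integral formula for the kernel of $\Omega$, such as \cite{ss1} provides in type $A$. For simply laced $\mathfrak g$ and $|b|=1$, $\Re b>0$, formula \eqref{e:root} and the construction of the isometry $\Omega$ hold with the same proofs. However, $L_i$ is no longer positive when $b\ne1$, and we have not proved that $\Omega$ is onto in that regime.

\end{document}
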